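# Complex hyperbolic disc bundles from two polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anan'in, Grossi and Gusevskii on complex hyperbolic disc bundles over closed surfaces. Instead of constructing a fundamental domain, we write down the fibres. The proof uses two explicit $3\times3$ matrices, two Jacobians, a covering argument and one winding number. It realizes every Euler number $e$ with $\chi/2<e\le|\chi|/4$, in every genus at least $2$.

## 1. Introduction

Let $\mathbb B$ be the complex hyperbolic plane. Suppose that a quotient $M$ of $\mathbb B$ is a disc bundle over a closed oriented surface $\Sigma$. Write $\chi$ for the Euler characteristic of $\Sigma$, $e$ for the Euler number of the bundle, and $\tau$ for the Toledo invariant.

For $N\ge5$, let
$$H_N=\langle r_1,\dots,r_N\mid r_1^2=\dots=r_N^2=r_N\cdots r_1=1\rangle .$$
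Put $d=1$ for even $N$ and $d=2$ for odd $N$. Let $G_N\subset H_N$ be a torsion-free subgroup of index $2d$, for example the kernel of a map onto $(\mathbb Z/2)^d$ that kills no generator. It is a closed surface group with $\chi=d(4-N)$.

The main result of [AGG] is the following.

**Theorem A (Anan'in–Grossi–Gusevskii).** *There are discrete faithful representations $\rho:H_N\to\mathrm{PU}(2,1)$, sending the generators to reflections in ultraparallel complex geodesics, for which $M=\mathbb B/\rho(G_N)$ is a disc bundle with these properties:*

1. *$M$ also admits a real hyperbolic structure;*
2. *$2(\chi+e)=3\tau$;*
3. *$\chi/2<e$;*
4. *$\tau$ is not an integer.*

We prove a stronger statement.

**Theorem B.** *Let $N\ge5$ and $\chi=d(4-N)$. Suppose that one of the following holds:*

- **(a)** *$e$ is a multiple of $d$ with $\chi/2<e\le|\chi|/4$;*
- **(b)** *$e=-4dq$ for an integer $q\ge1$ with $8q+4<N\le12q+8$.*

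*Then there is a discrete faithful representation $\rho:H_N\to\mathrm{PU}(2,1)$ such that $\mathbb B/\rho(G_N)$ is a smooth disc bundle with Euler number $e$ and $3\tau=2(\chi+e)$. Its fibres are complex geodesics. In case (b), which occurs for every $N\ge13$, the generators act as reflections in pairwise ultraparallel complex geodesics.*

*Theorem B implies Theorem A.* Take $N=12q+8$ in (b), with $q\not\equiv2\pmod3$. Then
$$\chi=-12q-4,\qquad e=-4q,\qquad \tau=-\tfrac83(4q+1)\notin\mathbb Z .$$
This gives properties 2–4. Property 1 follows, exactly as in [AGG], from Kuiper's theorem [Ku]: an oriented disc bundle with $\chi<0$ and $|e|\le|\chi|/3$ has a complete real hyperbolic structure. ∎

### Previous results

Goldman, Kapovich and Leeb [GKL] realized every even Toledo invariant with $|\tau|\le|\chi|$. The proof in [AGG] takes about fifty pages. It develops a theory of transversal bisectors, applies a four-dimensional Poincaré polyhedron theorem, and checks the hypotheses by computer for $N\le1001$. The same machinery later gave trivial bundles and non-rigid families [AG, BG, BF]. Botós [Bo] proved that $3\tau=2(\chi+e)$ holds for all bundles built from such quadrangles of bisectors.

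There is also an analytic route. Bronstein [Br] obtained fractional Toledo invariants in large genus by solving the curvature equations of a holomorphic curve. Loftin and McIntosh [LM] described the Hodge bundles for $\mathrm{PU}(2,1)$. Bronstein, Davalo and Li [BDL] recently proved that large families of cyclic Higgs bundles have Anosov holonomy. This route applies far beyond Theorem B, but it rests on nonlinear elliptic equations or the non-abelian Hodge correspondence.

### What is new

The proof below uses no bisectors, no fundamental domain in $\mathbb B$, no differential equations and no computer. It uses no lemma of [AGG]. Beyond elementary topology, Theorem B needs only the classical Poincaré theorem for plane polygons and the standard formula (1) below.

The finite list of [AGG] is replaced by explicit infinite families. Every example in that list has $d\mid e$, $\chi/2<e<0$ and $3\tau=2(\chi+e)$. So (a) realizes all of their bundles, with the same $N$ and $\tau$. This includes their smallest genus, $(N,e)=(10,-2)$, and their smallest ratio $e/\chi=1/6$. We do not claim to recover each of their individual representations: in (a), the generators include reflections in points.

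Fibering a space by a surface of geodesic subspaces is an idea found in [GK] and [Da]. Our surface is a piecewise analogue of the timelike holomorphic curves of [LM], in the spirit of the piecewise constructions of [GLT] and [GKL]. Our matrices are of hypergeometric type [BH]; compare the modular group representations of [FK].

### Conventions

Let $V=\mathbb C^3$ carry a Hermitian form of signature $(2,1)$, linear in the first variable. Then $\mathbb B$ is the set of negative lines and $\overline{\mathbb B}$ is the set of non-positive lines. A positive line $p$ determines a closed disc $p^\perp\cap\overline{\mathbb B}$, whose interior is a complex geodesic. Two complex geodesics are *ultraparallel* if their closed discs are disjoint.

The fibres and the total space carry their complex orientations, and this orients $\Sigma$. Since $\mathbb B$ is Kähler–Einstein, the Toledo invariant is
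$$\tau=\tfrac23\,c_1(TM)[\Sigma]. \tag{1}$$
See [GKL, §2.2]. The sign convention is that of [AGG].

## 2. A local criterion

Let $k\in\{3,4\}$ and $n\ge7$. Let $\{k,n\}$ denote the tiling of the real hyperbolic plane $\mathbb H$ by regular $k$-gons with angles $2\pi/n$. Let $\Gamma$ be its group of orientation-preserving symmetries.

Joining the midpoints of consecutive edges gives a second tiling, by regular $k$-gons and regular $n$-gons. The word *tile* refers to a closed face of this second tiling. At each of its vertices two geodesics cross and four tiles meet.

Fix a $k$-gonal tile $P$, with vertices $v_0,v_1,\dots$ in counterclockwise order. Let $Q$ be the $n$-gonal tile adjacent to it along $v_0v_1$. Let $t$ be the rotation of $P$ taking $v_0$ to $v_1$, and let $j$ be the half-turn about $v_0$. Then $w=tj$ is the clockwise rotation of $Q$ taking $v_0$ to $v_1$, and
$$\Gamma=\langle t,j\mid t^k=j^2=(tj)^n=1\rangle .$$
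The stabilizers of $P$, $Q$ and $v_0$ are generated by $t$, $w$ and $j$ respectively.

Let $\rho:\Gamma\to\mathrm{PU}(2,1)$ be a homomorphism. Let $p$ be a continuous $\rho$-equivariant map from $\mathbb H$ to the positive lines, smooth on each tile. Using local lifts to $V$, put
$$f_x(\xi)=\langle x,p(\xi)\rangle\in\mathbb C\qquad(x\in\overline{\mathbb B},\ \xi\in\mathbb H).$$
Call $p$ **admissible** if, on each tile, every $f_x$ has positive Jacobian at each of its zeros. This does not depend on the lifts.

**Proposition 1.** *An admissible map can be approximated by smooth admissible maps equivariantly homotopic to it. If $p$ is smooth and admissible, the complex geodesics $p(\xi)^\perp\cap\mathbb B$ are pairwise ultraparallel and are the fibres of a smooth equivariant disc bundle $\mathbb B\to\mathbb H$. In particular, $\rho$ is discrete and faithful.*

*Proof. Smoothing.* Let $f_x(\xi)=0$. Choose oriented coordinates at $\xi$ in which any edges through $\xi$ lie on the axes. Let $a_\pm$ and $b_\pm$ be the one-sided partial derivatives of $f_x$ along the two axes. The differentials on the four quadrants are the four pairs $(a_\pm,b_\pm)$, and all four have positive determinant. The determinant is bilinear, so every convex combination of these differentials also has positive determinant.

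Now regard $p(\xi)$ as an orthogonal projector in $\operatorname{End}V$. Convolve it with a smooth radial probability kernel on $\mathbb H$ of radius $\varepsilon$. For small $\varepsilon$, cocompactness shows that the result has everywhere a simple eigenvalue near $1$, with a positive eigenline $p_\varepsilon$. The maps $p_\varepsilon$ are smooth and equivariant, and they deform to $p$ as $\varepsilon\to0$.

The map $p$ is locally Lipschitz, and convolution commutes with differentiation along Killing fields. So the differentials $Dp_\varepsilon(\xi')$ are locally bounded. Each of their limits as $(\varepsilon,\xi')\to(0,\xi)$ is a convex combination of the differentials of $p$ at $\xi$ on the tiles containing $\xi$. By the first paragraph and the compactness of $(P\cup Q)\times\overline{\mathbb B}$, the map $p_\varepsilon$ is admissible for small $\varepsilon$.

*Fibering.* Let $p$ be smooth and admissible, and put
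$$\overline Z=\{(\xi,x)\in\mathbb H\times\overline{\mathbb B}: f_x(\xi)=0\}.$$
This is a bundle of closed discs over $\mathbb H$. Let $Z$ be its interior. By the implicit function theorem, $\xi$ is locally a smooth function of $x$. So the projection $\mathrm{pr}:\overline Z\to\overline{\mathbb B}$ is a local diffeomorphism.

View $\overline{\mathbb B}$ as the closed unit ball of $\mathbb C^2$. Let $K\subset\overline Z$ be the compact set lying over $P\cup Q$. There is $\delta>0$ such that each $z\in K$ lies on a section of $\mathrm{pr}$ defined on the Euclidean $\delta$-neighbourhood of $\mathrm{pr}(z)$ in $\overline{\mathbb B}$.

The hyperbolic metric dominates the Euclidean one. So for $z\in K\cap Z$, this section is defined on the hyperbolic $\delta$-ball about $\mathrm{pr}(z)$. By equivariance, every $z\in Z$ lies on such a section. Two sections over a connected set that agree somewhere agree everywhere. Hence all hyperbolic balls of radius $\delta/2$ are evenly covered.

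Thus $Z\to\mathbb B$ is a connected covering of a simply connected space, and so it is a diffeomorphism. This gives the equivariant bundle $\mathbb B\cong Z\to\mathbb H$. Since $\Gamma$ acts properly and faithfully on $\mathbb H$, it does so on $\mathbb B$.

Finally, if two points of $\overline Z$ had the same image, local sections through them would give two points of $Z$ with the same image. So the closed discs are disjoint. ∎

## 3. Two matrices

Fix an integer $l\ge0$ and put
$$\theta=\frac\pi n,\qquad \phi=\frac{2\pi}k,\qquad \alpha=\frac{\pi-(2l+3)\theta}3 .$$
From now on we assume one of the following two cases. The last column follows from the middle one.

| $k$ | Assumption | Consequence |
|---|---|---|
| $3$ | $4l+6<n\le8l+12$ | $\theta<30^\circ<\alpha\le45^\circ$ |
| $4$ | $8l+12<n\le12l+20$ | $\theta<15^\circ$ and $45^\circ<\alpha\le51^\circ$ |

Index the coordinates of $V$ by $m\in\mathbb Z/3$, and let $(\alpha_0,\alpha_1,\alpha_2)=(\alpha,\alpha-\phi,\alpha+\phi)$. Define real vectors $s,y$ by
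$$s_m=\sin\alpha_m,\qquad y_m=\cos\theta-\cos\alpha_m .$$
Both $\alpha_0$ and $|\alpha_1|$ lie in $(\theta,\alpha_2)$, and $\alpha_2<\pi$. So $y_0$ and $y_1$ lie in $(0,y_2)$. Define the Hermitian form by
$$\langle x,x'\rangle=\sum_m h_mx_m\overline{x'_m},\qquad h_m=\frac{s_{m-1}-s_{m+1}}{y_m}.$$

**Lemma 2.** *We have $h_0>0$, $h_1>0$ and*
$$h_1+h_2<0<h_0+h_1+h_2 .$$
*In particular, the form has signature $(2,1)$.*

*Proof.* First, $s_2-s_1=2\cos\alpha\sin\phi>0$. Also $s_0-s_2=-2\cos(\alpha+\frac\phi2)\sin\frac\phi2>0$, because $\frac\pi2<\alpha+\frac\phi2<\pi$. So $h_0,h_1>0$, and therefore
$$y_2\sum h_m>\sum y_mh_m=0 .$$
Finally,
$$\begin{aligned}
y_1y_2(h_1+h_2)&=(s_1-s_2)\cos\theta+s_0(\cos\alpha_1-\cos\alpha_2)+\tfrac12(\sin2\alpha_2-\sin2\alpha_1)\\
&=-2\sin\phi\,\big(\cos\theta\cos\alpha-\sin^2\alpha-\cos\phi\cos2\alpha\big).
\end{aligned}$$
For $k=3$, the bracket is positive because $\cos\theta\cos\alpha>\cos^2\alpha\ge\sin^2\alpha$ and $\cos\phi\cos2\alpha\le0$. For $k=4$, it is positive because $\cos\phi=0$ and $\cos15^\circ\cos51^\circ>0.606>\sin^251^\circ$. ∎

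For $z\in\mathbb C$, put $c(z)=(1,z,\bar z)$. Let $c_0=c(1)$ and $c_{\pm1}=c(e^{\pm i\phi})$. These three vectors form a basis. Comparing coordinates gives
$$e^{\mp i\alpha}c_{\pm1}=\cos\theta\;c_0-y\mp is, \tag{2}$$
so $c_0,s,y$ is also a basis. The definition of $h_m$ gives
$$\langle y,c_0\rangle=\sum(s_{m-1}-s_{m+1})=0,\qquad \langle y,s\rangle=\sum(s_{m-1}-s_{m+1})s_m=0 .$$
Hence the following two maps are isometries:
$$T=\operatorname{diag}(1,e^{i\phi},e^{-i\phi}),\qquad J:\ c_0\mapsto c_0,\quad s\mapsto s,\quad y\mapsto-y .$$

Let $W=TJ$. By (2), $Jc_1=2e^{i\alpha}\cos\theta\;c_0-e^{2i\alpha}c_{-1}$. Therefore
$$Wc_0=c_1,\qquad Wc_1=2e^{i\alpha}\cos\theta\;c_1-e^{2i\alpha}c_0 .$$
So $W$ preserves the span of $c_0$ and $c_1$, with eigenvalues $e^{i(\alpha\pm\theta)}$ there. Since $\det W=-1$, the third eigenvalue is $-e^{-2i\alpha}=e^{i(\alpha+(2l+3)\theta)}$.

The three eigenvalues are thus proportional to $1$, $e^{2i\theta}$ and $e^{2i(l+2)\theta}$. These are distinct $n$-th roots of unity, so $W^n$ is scalar. Also $T^k=J^2=1$. Hence
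$$\rho(t)=[T],\qquad\rho(j)=[J]$$
defines a homomorphism $\rho:\Gamma\to\mathrm{PU}(2,1)$.

## 4. Two polygons

**Proposition 3.** *This homomorphism has an admissible map.*

*Proof.* The map will be real-affine on $P$. On $Q$ it will take values in a complex projective line.

*The tile $P$.* Use the Klein model, rescaled, to identify $P$ with the Euclidean polygon whose vertices are the $k$-th roots of unity, with $v_0=1$. Set $p(z)=[c(z)]$. This line is positive by Lemma 2, since $|z|\le1$ and
$$\langle c(z),c(z)\rangle=h_0+(h_1+h_2)|z|^2 .$$
The function
$$f_x(z)=h_0x_0+h_1x_1\bar z+h_2x_2z$$
has Jacobian $h_2^2|x_2|^2-h_1^2|x_1|^2$. For $x\in\overline{\mathbb B}$ we have $x_2\ne0$ and $|h_2||x_2|^2\ge h_1|x_1|^2$. Since $|h_2|>h_1$, the Jacobian is positive.

We have $Tc(z)=c(e^{i\phi}z)$ and $Jc_0=c_0$. So $p$ extends continuously and equivariantly to the union of all $k$-gonal tiles.

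*The tile $Q$.* Write $c_0=g_++g_-$, where $Wg_\pm=e^{i(\alpha\mp\theta)}g_\pm$. These eigenvectors are orthogonal. With $\gamma_\pm=\langle g_\pm,g_\pm\rangle$, Lemma 2 gives
$$\gamma_++\gamma_-=\langle c_0,c_0\rangle>0,$$
$$|e^{i(\alpha-\theta)}-1|^2\gamma_++|e^{i(\alpha+\theta)}-1|^2\gamma_-=\langle c_1-c_0,c_1-c_0\rangle=|e^{i\phi}-1|^2(h_1+h_2)<0 .$$
In the second line, $\gamma_-$ has the larger coefficient. Hence $\gamma_-<0$, and $g_++\bar ug_-$ is positive whenever $|u|\le1$.

On the edge $v_0v_1$, the map $p$ is already given by
$$(1-\lambda)c_0+\lambda c_1=\mu(\lambda)\big(g_++\overline{u(\lambda)}\,g_-\big),\qquad0\le\lambda\le1, \tag{3}$$
where
$$\mu(\lambda)=1-\lambda+\lambda e^{i(\alpha-\theta)},\qquad u(\lambda)=\frac{1-\lambda+\lambda e^{-i(\alpha+\theta)}}{1-\lambda+\lambda e^{-i(\alpha-\theta)}} .$$

The path $u$ is a circular arc from $1$ to $e^{-2i\theta}$. It leaves $1$ in the direction $-ie^{-i\alpha}$. Since $\theta<\alpha<\pi/2$, this lies strictly between the direction $-ie^{-i\theta}$ of the chord and the direction $-1$ of the inward radius. So the arc runs inside the isosceles triangle with vertices $0,1,e^{-2i\theta}$. Its $n$ rotated copies therefore bound a curvilinear $n$-gon $\Omega$ in the closed unit disc, with angles $\pi-2\alpha\in(0,\pi)$.

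Modulo their rotations, $Q$ and $\Omega$ are both discs with one cone point of order $n$ and one convex corner. So the given map on the edge extends to a diffeomorphism $u:Q\to\Omega$ with $u\circ w=e^{-2i\theta}u$. It preserves orientation, because the edge $v_0v_1$ runs clockwise around $Q$ and its image runs clockwise around $\Omega$.

Set $p=[g_++\bar ug_-]$ on $Q$. Then $p\circ w=Wp$, and by (3) this agrees on $\partial Q$ with the map already defined. So $p$ extends equivariantly to $\mathbb H$. On $Q$,
$$f_x=\langle x,g_+\rangle+u\,\langle x,g_-\rangle .$$
Since $g_-$ is negative, $g_-^\perp$ is positive definite, and $\langle x,g_-\rangle\ne0$ for all $x\in\overline{\mathbb B}$. So the Jacobian is positive on $Q$ too. The other tiles follow by equivariance. ∎

## 5. The invariants

Let $G\subset\Gamma$ be torsion-free of finite index. By Propositions 1 and 3, $M=\mathbb B/\rho(G)$ is a smooth disc bundle over $\Sigma=\mathbb H/G$.

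Let $\nu$ be the number of $n$-gonal tiles of $\Sigma$. There are then $\nu n$ edges, $\nu n/2$ vertices and $\nu n/k$ other tiles, so
$$\chi=\nu\Big(1+\frac nk-\frac n2\Big). \tag{4}$$

**Proposition 4.** *We have $3\tau=2(\chi+e)$ and $e=2\chi+\nu\big(\frac n2-l-3\big)$.*

*Proof.* First take $p$ smooth. Choose a section of $M$, that is, an equivariant family of negative lines $x(\xi)\subset p(\xi)^\perp$. Scalars act trivially on the Hom bundles below, so these descend to $\Sigma$. Along the section,
$$TM=\operatorname{Hom}(x,V/x)=\operatorname{Hom}(x,p)\oplus\operatorname{Hom}(x,p^\perp/x).$$
The second summand is tangent to the fibres, so it has degree $e$.

The first summand projects isomorphically onto $T\Sigma$. Differentiating $f_x(\xi)=0$ gives $\langle\dot x,p\rangle=-Df_x(\dot\xi)$. By admissibility, this isomorphism preserves orientation, so the first summand has degree $\chi$. Thus $c_1(TM)[\Sigma]=\chi+e$, and (1) gives the first formula.

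Next, $\operatorname{Hom}(x,V)=\operatorname{Hom}(x,p)\otimes\operatorname{Hom}(p,V)$, and $\operatorname{Hom}(x,x)$ is trivial. Hence
$$\chi+e=3\chi+\deg\Lambda,\qquad\text{where }\Lambda=\det\operatorname{Hom}(p,V). \tag{5}$$
By homotopy invariance, we may compute $\deg\Lambda$ with the unsmoothed map of Section 4.

Fix a generator $\mathrm{vol}$ of $\det V$. Over $P$, define a section $\sigma$ of
$$\Lambda^{2}=\operatorname{Hom}\big(p^{\otimes6},(\det V)^{\otimes2}\big)$$
by $c(z)^{\otimes6}\mapsto\mathrm{vol}^{\otimes2}$. It is invariant under $t$. Its value at $v_0$ is invariant under $j$, because $Jc_0=c_0$ and $(\det J)^2=1$. So it gives a nowhere vanishing section over all $k$-gonal tiles of $\Sigma$.

Over $Q$, trivialize $\Lambda^2$ in the same way, using the lift $g_++\bar ug_-$. By (3), $\sigma=\mu^{-6}$ along $v_0v_1$. The argument of $\mu$ increases by $\alpha-\theta$ along this clockwise edge. All $n$ edges contribute equally, since $w$ changes the trivialization by a constant. So the counterclockwise winding number of $\sigma$ around $\partial Q$ is
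$$\frac{6n(\alpha-\theta)}{2\pi}=n-2l-6 .$$
Hence $2\deg\Lambda=\nu(n-2l-6)$, and (5) gives the second formula. ∎

## 6. Proof of Theorem B

It remains to find $H_N$ inside $\Gamma$. Consider the half-turns about the midpoints of the sides of a convex polygon in $\mathbb H$. By the classical Poincaré polygon theorem, they generate a cocompact copy of $H_N$ in each of two situations:

- the polygon has $N$ sides and angle sum $2\pi$;
- the polygon has $N-1$ sides and angle sum $\pi$. Here the last generator is the half-turn about a vertex.

**Case (a).** Take
$$k=3,\qquad n=6(N-3),\qquad l=N-4-e/d .$$
The hypothesis on $e$ says that $\frac34(N-4)\le l<\frac32(N-4)$. This implies $4l+6<n\le8l+12$, as Section 3 requires.

Take $N-3$ consecutive triangles around a vertex of $\{3,n\}$. Their union is a convex $(N-1)$-gon with angle sum $3(N-3)\cdot2\pi/n=\pi$. The half-turns about the midpoints of its sides are conjugates of $j$. So $H_N\subset\Gamma$, and we restrict $\rho$ to it.

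For $G=G_N$, formula (4) gives $\nu=d$. By Proposition 4, the Euler number is
$$2d(4-N)+d(3N-12-l)=d(N-4-l)=e .$$

**Case (b).** Take
$$k=4,\qquad n=N,\qquad l=q-1 .$$
The hypothesis on $q$ is exactly $8l+12<n\le12l+20$.

The $N$ neighbours of a vertex of $\{4,N\}$ span a regular $N$-gon whose sides are diagonals of squares. Each of its angles is $2\pi/N$. The half-turns about the midpoints of its sides are conjugates of $t^2$. So again $H_N\subset\Gamma$.

For $G=G_N$, formula (4) gives $\nu=4d$. By Proposition 4, the Euler number is
$$2d(4-N)+4d\Big(\frac N2-q-2\Big)=-4dq .$$

Finally, $T^2=\operatorname{diag}(1,-1,-1)$ is the reflection in the complex geodesic $c(0)^\perp$. This is the fibre over the centre of $P$. Indeed, the value of the smoothed map there is an eigenline of $T$ close to $[c(0)]$, and so equals $[c(0)]$. Thus $\rho(r_1),\dots,\rho(r_N)$ are reflections in distinct fibres, which are pairwise ultraparallel by Proposition 1.

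In both cases, $\rho$ is discrete and faithful by Proposition 1, and $3\tau=2(\chi+e)$ by Proposition 4. ∎

**Remark.** The boundary of $\overline Z/G_N$ is the associated circle bundle, and $\mathrm{pr}$ gives it a spherical CR structure. This recovers the corresponding consequence in [AGG].

## References

[AGG] S. Anan'in, C. H. Grossi, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces*, Int. Math. Res. Not. 2011, no. 19, 4295–4375; arXiv:math/0511741.

[AG] S. Anan'in, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces. II. Example of a trivial bundle*, arXiv:math/0512406.

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[Bo] H. C. Botós, *On the interplay between discrete invariants of complex hyperbolic disc bundles over surfaces*, arXiv:2308.04204.

[BF] H. C. Botós, F. A. Franco, *A non-trivial family of trivial bundles with complex hyperbolic structure*, arXiv:2411.02213.

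[BG] H. C. Botós, C. H. Grossi, *Quotients of the holomorphic 2-ball and the turnover*, arXiv:2109.08753.

[Br] S. Bronstein, *Almost-Fuchsian representations in PU(2,1)*, arXiv:2411.16261.

[BDL] S. Bronstein, C. Davalo, Q. Li, *Anosov representations from cyclic Higgs bundles*, arXiv:2611.14302.

[Da] C. Davalo, *Geometric structures for maximal representations and pencils*, arXiv:2407.01254.

[FK] E. Falbel, P.-V. Koseleff, *A circle of modular groups in PU(2,1)*, Math. Res. Lett. 9 (2002).

[GKL] W. M. Goldman, M. Kapovich, B. Leeb, *Complex hyperbolic manifolds homotopy equivalent to a Riemann surface*, Comm. Anal. Geom. 9 (2001), 61–95.

[GLT] M. Gromov, H. B. Lawson, W. Thurston, *Hyperbolic 4-manifolds and conformally flat 3-manifolds*, Publ. Math. IHÉS 68 (1988), 27–45.

[GK] F. Guéritaud, F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, Geom. Topol. 21 (2017).

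[Ku] N. H. Kuiper, *Hyperbolic 4-manifolds and tesselations*, Publ. Math. IHÉS 68 (1988), 47–76.

[LM] J. Loftin, I. McIntosh, *Equivariant minimal surfaces in $\mathbb{CH}^2$ and their Higgs bundles*, arXiv:1510.00553.
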